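\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\chr}{char}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\BZ}{\mathbb Z}
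\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Twisted loops and finite global dimension]{Twisted loops and algebras of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphism conjecture predicts that $\Ext^1_A(S,S^\ph)=0$ whenever $A$ is a finite dimensional algebra of finite global dimension, $\ph$ is an automorphism of $A$ and $S$ is a simple $A$-module. We disprove it over every algebraically closed field $k$, and we determine how much of it is true. If $S$ has period $n$ under $\ph$, then $\ph^n$ acts on $\Ext^1_A(S,S^\ph)$. We prove that a scalar can be an eigenvalue of this operator if and only if it is a root of unity whose order is not coprime to $n$. As a consequence, the conjecture holds for all automorphisms of order $N$ if and only if $N$ is not divisible by the square of a prime different from $\chr k$. Finally, we classify the actions of cyclic groups of order invertible in $k$ on basic algebras with radical square zero which lift to algebras of finite global dimension.
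\end{abstract}

\maketitle

\begin{center}
CONTENTS
\end{center}
\begin{itemize}
\item[1.] Introduction
\item[2.] Twisted modules and holonomy
\item[3.] Twisted traces
\item[4.] Bimodules over a cyclic quiver
\item[5.] A dg algebra with two terms
\item[6.] Regular dg algebras
\item[7.] From dg algebras to algebras
\item[8.] Algebras with twisted loops
\item[9.] Quivers with a cyclic group action
\end{itemize}

\section{Introduction}

Lenzing \cite{Le} showed that, in a noetherian ring of finite global dimension, every nilpotent element is a sum of commutators. This has a striking consequence, made explicit by Igusa \cite{Ig}: the quiver of a finite dimensional algebra of finite global dimension over an algebraically closed field has no loops. Igusa, Liu and Paquette \cite{ILP} later proved the local statement that a simple module of finite projective dimension over such a field has no self-extensions, and Marczinzik \cite{Ma} has recently extended their result to certain uniserial modules. There is no further restriction on the quiver alone, since every finite quiver without loops belongs to an algebra of finite global dimension (see \cite{HZ}).

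The next question concerns the symmetries of the quiver. An automorphism $\ph$ of an algebra $A$ permutes the simple modules, $S\mapsto S^\ph$. Let us call an arrow from $S$ to $S^\ph$ a \emph{twisted loop}; it becomes a loop in the quotient of the quiver by $\ph$. The \emph{automorphism conjecture}, which goes back to \cite{Ig}, asserts that there are none:
\[
\text{if $A$ has finite global dimension, then $\Ext_A^1(S,S^\ph)=0$ for all $S$ and $\ph$.}
\]
For $\ph=1$ this is the no loop theorem. If $\ph$ generates a group of order invertible in the field which acts freely on the vertices, then it follows from the no loop theorem for the skew group algebra. We know of no earlier proof or counterexample in general.

In this paper we show that the conjecture is false over every algebraically closed field $k$, and we find the precise obstruction to a twisted loop. If $S$ has period $n$ under $\ph$, then $\ph^n$ induces an operator on $\Ext_A^1(S,S^\ph)$, which we call the holonomy. Our main result, Theorem \ref{main}, says that a scalar occurs as an eigenvalue of the holonomy for some algebra of finite global dimension if and only if it is a root of unity whose order is not coprime to $n$. Hence the conjecture holds for all automorphisms of order $N$ exactly when $N$ is not divisible by the square of a prime other than $\chr k$. Over the complex numbers it is true in orders $1$, $2$ and $3$, and false in order $4$.

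The obstruction comes from Lenzing's theorem, and most of the work goes into the construction. We start from the path algebra of an oriented cycle. This algebra is hereditary but infinite dimensional, and we divide it, in the derived sense, by a carefully chosen equivariant bimodule. The choice is possible because, after the arrows are inverted, a nontrivial rescaling of the arrows is given by conjugation with a $\ph$-\emph{invariant} unit. This is an instance of Hilbert's Theorem 90. The result is a finite dimensional dg algebra in which the arrows do not occur in the high differentials of minimal resolutions. We turn it into an ordinary algebra of finite global dimension, without losing the arrows, by combining three known devices: Auslander's construction \cite{Au} in its dg form \cite{KL,Or1}, silting mutation \cite{AI}, and universal extensions as used in \cite{HP}.

The paper is arranged as follows. The holonomy is defined in \S2, and the restrictions on its eigenvalues are obtained in \S3. In \S4 we construct the bimodule, and in \S5 the dg algebra. In \S6 we embed this dg algebra in a regular one, and in \S7 we remove the negative cohomology. The main theorem is proved in \S8. In \S9 we pass from cycles to arbitrary quivers.

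\emph{Throughout, $k$ is an algebraically closed field, and all algebras and their automorphisms are $k$-linear. The letters $A$ and $B$ denote finite dimensional algebras, and their simple modules are left modules. Differentials have degree $+1$. For a finite group $G$, a $G$-algebra is an algebra on which $G$ acts by automorphisms.}

\section{Twisted modules and holonomy}

Let $\ph$ be an automorphism of $A$, and put $J=\Rad A$. Let $S$ be a simple $A$-module, with representation $\rho:A\to\End_k(S)$. The \emph{twist} $S^\ph$ is the space $S$ with the representation $\rho\ph$. The \emph{$\ph$-period} of $S$ is the least $n\ge1$ such that $S^{\ph^n}\cong S$. Thus there is an element $\iota\in GL(S)$, unique up to a scalar, with
\[
\rho\ph^n(a)=\iota\rho(a)\iota^{-1}\qquad(a\in A).
\]

By a \emph{$\ph$-derivation} we mean a linear map $\delta:A\to\End_k(S)$ satisfying
\[
\delta(ab)=\rho\ph(a)\,\delta(b)+\delta(a)\,\rho(b).
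\]
It is \emph{inner} if $\delta(a)=\rho\ph(a)\mu-\mu\rho(a)$ for some $\mu\in\End_k(S)$. The matrices $\left(\begin{smallmatrix}\rho\ph(a)&\delta(a)\\0&\rho(a)\end{smallmatrix}\right)$ define an extension of $S$ by $S^\ph$. In this way $\Ext^1_A(S,S^\ph)$ is the space of $\ph$-derivations modulo the inner ones.

\begin{defn}
The \emph{holonomy} of $\ph$ at $S$ is the linear automorphism $h$ of $\Ext_A^1(S,S^\ph)$ induced by
\[
(h\delta)(a)=\iota^{-1}\delta(\ph^n(a))\,\iota .
\]
\end{defn}

This formula preserves $\ph$-derivations and inner $\ph$-derivations, and it does not depend on the choice of $\iota$.

\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] If a $\ph$-derivation $\delta$ is inner, then $\delta(J)=0$. Otherwise, $\delta$ restricts to a surjective homomorphism from $J$ to the simple $A$-bimodule $\Hom_k(S,S^\ph)$.
\item[(b)] If $\ph^N=1$, then $n\mid N$ and $h^{N/n}=1$.
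\item[(c)] Let $A\to B$ be a surjective homomorphism whose kernel is $\ph$-stable, and let $S$ be a simple $B$-module. Then $\Ext^1_B(S,S^\ph)\to\Ext^1_A(S,S^\ph)$ is injective and commutes with the holonomies.
\end{itemize}
\end{lem}

\begin{proof}
Both $\rho$ and $\rho\ph$ vanish on $J$. So inner derivations vanish on $J$, and the restriction of any $\delta$ to $J$ is a bimodule homomorphism. If it is zero, the corresponding extension is a module over $A/J$ and splits. This gives (a). In (b), the element $\iota^{N/n}$ commutes with $\rho(A)$ and is therefore a scalar. Statement (c) follows from (a), since $\Rad A$ maps onto $\Rad B$.
\end{proof}

We shall need to know how the holonomy changes when $\ph$ is modified. Call a pair $(\eta,\kappa)$ \emph{compatible} if $\eta$ is an automorphism of $A$ commuting with $\ph$, if $\kappa\in GL(S)$ commutes with $\iota$, and if $\rho\eta(a)=\kappa\rho(a)\kappa^{-1}$ for all $a$. Such a pair acts on $\Ext^1_A(S,S^\ph)$ by
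\[
(h_{\eta,\kappa}\delta)(a)=\kappa^{-1}\delta(\eta(a))\,\kappa .
\]

\begin{lem}\label{change}
Let $(\eta,\kappa)$ be compatible, and put $\psi=\ph\eta$. Then $S$ has $\psi$-period $n$, and $\delta\mapsto\kappa\delta$ induces an isomorphism $\Ext^1_A(S,S^\ph)\cong\Ext^1_A(S,S^\psi)$ under which the holonomy of $\psi$ corresponds to $h\,h_{\eta,\kappa}^n$. In particular, if $j\equiv1\pmod n$, then the holonomy of $\ph^j$ is conjugate to $h^j$.
\end{lem}

\begin{proof}
We have $\rho\psi^i(a)=\kappa^i\rho\ph^i(a)\kappa^{-i}$ for all $i$. This gives the period. It also shows that $\kappa\delta$ is an (inner) $\psi$-derivation if and only if $\delta$ is an (inner) $\ph$-derivation, and that $\iota\kappa^n$ plays the role of $\iota$ for $\psi$. So the holonomy of $\psi$ sends $\kappa\delta$ to the map
\[
a\longmapsto(\iota\kappa^n)^{-1}\kappa\,\delta(\ph^n\eta^n(a))\,\iota\kappa^n=\kappa\,(h\,h_{\eta,\kappa}^n\delta)(a).
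\]
For the last assertion, write $j=1+nr$ and take $(\eta,\kappa)=(\ph^{nr},\iota^r)$.
\end{proof}

\section{Twisted traces}

We keep the notation of \S2, and we start from the following result.

\begin{thm}[Lenzing \cite{Le}]\label{lenzing}
In a noetherian ring of finite global dimension, every nilpotent element is a sum of commutators $ab-ba$.
\end{thm}

A \emph{$\ph$-trace} on $A$ is a linear form $\tau:A\to k$ such that $\tau(ab)=\tau(b\ph(a))$ for all $a,b\in A$. Taking $b=1$ gives $\tau\ph=\tau$.

\begin{lem}\label{trace}
If $A$ has finite global dimension, then every $\ph$-trace vanishes on $J$.
\end{lem}

\begin{proof}
The skew Laurent ring $\hat A=A[t,t^{-1};\ph]$, in which $ta=\ph(a)t$, is noetherian and has finite global dimension \cite[1.4.5, 7.5.3]{MR}. Given a $\ph$-trace $\tau$, put $\hat\tau(\sum_i a_it^i)=\tau(a_1)$. Then
\[
\hat\tau(at^i\cdot bt^{1-i})=\tau(a\ph^i(b))=\tau(\ph^i(b)\ph(a))=\tau(b\ph^{1-i}(a))=\hat\tau(bt^{1-i}\cdot at^i),
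\]
so $\hat\tau$ vanishes on commutators. If $a\in J$, then $at$ is nilpotent, and Theorem \ref{lenzing} gives $\tau(a)=\hat\tau(at)=0$.
\end{proof}

\begin{prop}\label{notone}
If $A$ has finite global dimension, then $1$ is not an eigenvalue of the holonomy.
\end{prop}

\begin{proof}
Suppose that $\delta$ is not inner and that $(\delta-h\delta)(a)=\rho\ph(a)\mu-\mu\rho(a)$ for all $a$. Put
\[
\tau_0(a)=\sum_{i=0}^{n-1}\tr\delta(\ph^i(a)),\qquad \tau_1(a)=\tr(\mu\rho(a)).
\]
The derivation rule gives
\[
\tr\delta(ab)-\tr\delta(b\ph(a))=\tr\bigl(\delta(a)\rho(b)\bigr)-\tr\bigl(\delta\ph(a)\,\rho\ph(b)\bigr).
\]
Replace $(a,b)$ by $(\ph^i(a),\ph^i(b))$ and sum over $0\le i<n$. We obtain
\[
\tau_0(ab)-\tau_0(b\ph(a))=\tr\bigl((\delta-h\delta)(a)\,\rho(b)\bigr)=\tau_1(b\ph(a))-\tau_1(ab).
\]
Thus $\tau_0+\tau_1$ is a $\ph$-trace. Since $\tau_1(J)=0$, Lemma \ref{trace} shows that $\tau_0(J)=0$.

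On the other hand, by Lemma \ref{basic}(a), $\delta\ph^i$ maps $J$ onto the simple bimodule $\Hom_k(S^{\ph^i},S^{\ph^{i+1}})$. For $0\le i<n$ these bimodules are pairwise non-isomorphic, so $J$ maps onto their direct sum. Hence $\tau_0(J)\ne0$, a contradiction.
\end{proof}

\begin{thm}\label{necessary}
Let $A$ have finite global dimension, and let $S$ have $\ph$-period $n$. Then every eigenvalue of the holonomy is a root of unity whose order is not coprime to $n$.
\end{thm}

\begin{proof}
Let $\mathbf H$ be the Zariski closure in $GL(A)\times GL(S)$ of the group generated by $(\ph^n,\iota)$. It is a commutative algebraic group consisting of compatible pairs, and it acts rationally on $\Ext^1_A(S,S^\ph)$. Let $c$ be an eigenvalue of $h$. The line spanned by a corresponding eigenvector is stable under $\mathbf H$, which acts on it by a character $\chi$. The image $\chi(\mathbf H)$ is a closed subgroup of $k^\times$ containing $c$.

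If $c$ has infinite order, then $\chi(\mathbf H)=k^\times$. If $c$ has finite order coprime to $n$, then $c^{-1}$ is an $n$-th power in $\langle c\rangle$. In both cases $c\,\chi(\eta,\kappa)^n=1$ for some $(\eta,\kappa)\in\mathbf H$. By Lemma \ref{change}, the holonomy of $\ph\eta$ then has the eigenvalue $1$, contrary to Proposition \ref{notone}.
\end{proof}

For $n=1$ the theorem allows no eigenvalue at all, and we recover the no loop theorem.

\section{Bimodules over a cyclic quiver}

\emph{In this section and the next, we fix an integer $n$ and a root of unity $c\in k^\times$ of order $m$, where $\gcd(m,n)>1$.}

Let $K$ be the algebra of functions $\BZ/n\to k$, and let $\si$ be its automorphism given by $(\si\kappa)(i)=\kappa(i+1)$. Put
\[
F=K[x;\si],\qquad D=K[x,x^{-1};\si],\qquad\text{where } x\kappa=\si(\kappa)x .
\]
Then $F$ is the path algebra of an oriented cycle with $n$ vertices, and $x$ is the sum of the arrows. In particular, $F$ is noetherian and hereditary.

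Let $u\in K$ take the value $c$ at $0$ and the value $1$ elsewhere. We define an automorphism $\ph$ of $F$ and of $D$ by
\[
\ph|_K=\si^{-1},\qquad \ph(x)=ux .
\]
Since the product of the $n$ shifts of $u$ is the scalar $c$, we have $\ph^n(x)=cx$ and $\ph(x^n)=cx^n$. So the group $G=\langle\ph\rangle$ has order $mn$, and
\[
v=x^{mn}
\]
is central and $G$-invariant. The $G$-algebra that we want to lift is
\[
B_{n,c}=F/x^2F .
\]

For $\la\in k^\times$, let $D_\la$ be the $F$-bimodule which is $D$ as a left module, with the right action
\[
f\circ\kappa=f\kappa\quad(\kappa\in K),\qquad f\circ x=\la fx .
\]
The action of $\ph$ on $D$ makes $D_\la$ a $G$-equivariant bimodule. Put $e=m/\gcd(m,n)$ and $\zeta=c^e$. Then $\zeta^n=1$, and our assumption on $m$ and $n$ says that $\zeta\ne1$.

\begin{lem}\label{h90}
For every $\la\in k^\times$, the equivariant bimodules $D_\la$ and $D_{\zeta\la}$ are isomorphic.
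\end{lem}

\begin{proof}
Define $\theta\in K$ by $\theta(i)=\zeta^i$, and let $w=\theta x^{ne}$. This unit of $D$ commutes with $K$ and satisfies $xw=\zeta wx$. Moreover, $\ph(w)=\zeta^{-1}c^ew=w$. Hence $f\mapsto fw$ is the required isomorphism.
\end{proof}

Let $\La$ be a set of $r\ge1$ distinct elements of $k^\times$, and write $\prod_{\la\in\La}(X-\la)=\sum_{i=0}^r\gamma_iX^i$. In $D_\La=\bigoplus_{\la\in\La}D_\la$ consider the elements $y_i=(\la^ix^i)_{\la\in\La}$ for $i\ge0$. By the Vandermonde determinant, $y_0,\dots,y_{r-1}$ form a basis of $D_\La$ as a left $D$-module. We put
\[
Y_\La=Fy_0\oplus\dots\oplus Fy_{r-1}.
\]

\begin{lem}\label{lattice}
\begin{itemize}
\item[(a)] $Y_\La$ is a $G$-stable sub-bimodule of $D_\La$, and $Y_\La\circ x^r\subseteq xY_\La$.
\item[(b)] If $\sum_{\la\in\La}\la=0$, then $Y_\La/x^2Y_\La\to Y_\La/xY_\La$ is a split epimorphism of right $F$-modules.
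\end{itemize}
\end{lem}

\begin{proof}
We have $\ph(y_i)\in K^\times y_i$, and
\[
y_i\circ\kappa=\si^i(\kappa)y_i,\qquad y_i\circ x=y_{i+1},\qquad y_r=-\sum_{i<r}\gamma_ix^{r-i}y_i .
\]
These formulas give (a). In (b) we have $\gamma_{r-1}=0$, so $y_r\in x^2Y_\La$. Therefore the image of $Ky_0\oplus\dots\oplus Ky_{r-1}$ in $Y_\La/x^2Y_\La$ is a right submodule. It maps isomorphically onto $Y_\La/xY_\La$.
\end{proof}

The bimodule $F=Y_{\{1\}}$ does not have the splitting property in (b). We now use Lemma \ref{h90} to write it, up to torsion, as the difference of two bimodules which do. For an $F$-bimodule $Y$ and $a=1,2$, let $Y\langle a\rangle$ be the complex of right $F$-modules
\[
Y\xrightarrow{\ x^a\ }Y
\]
in degrees $-2$ and $-1$, whose differential is left multiplication by $x^a$. Let $\pi:Y\langle2\rangle\to Y\langle1\rangle$ be left multiplication by $x$ in degree $-2$ and the identity in degree $-1$.

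\begin{prop}\label{bimodule}
There exist a $G$-equivariant $F$-bimodule $Y$ and an equivariant surjective bimodule homomorphism $p:Y\to F$ with the following properties.
\begin{itemize}
\item[(a)] $Y$ is finitely generated as a left module, and $Yx^5\subseteq xY$.
\item[(b)] $v^s\Ker p=0$ for some $s\ge1$.
\item[(c)] $\pi:Y\langle2\rangle\to Y\langle1\rangle$ has a right inverse in the derived category of right $F$-modules.
\end{itemize}
\end{prop}

\begin{proof}
Choose $\alpha,\alpha',\beta,\beta'\in k$ with
\[
\alpha+\alpha'=\frac1{1-\zeta}=-(\beta+\beta'),
\]
and put
\[
\La'=\{\alpha,\alpha',\beta,\beta'\},\qquad \La''=\{1,\zeta\alpha,\zeta\alpha',\beta,\beta'\}.
\]
Since $k$ is infinite, we may take $\alpha$ and $\beta$ so that each list consists of distinct nonzero elements. Both lists have sum zero. Write $Y'=Y_{\La'}$ and $Y''=Y_{\La''}$.

By Lemma \ref{h90}, there is an exact sequence of equivariant bimodules
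\[
0\lra D_{\La'}\xrightarrow{\ g_0\ }D_{\La''}\lra D_1\lra0,
\]
in which the second map is the projection. Every element of $D_\La$ is carried into $Y_\La$ by left multiplication with a power of $v$. So for large $q$, the map $g=v^qg_0$ sends $Y'$ into $x^2Y''$. It is again an injective homomorphism of equivariant bimodules. We define
\[
Y=Y''/g(Y').
\]
The projection to $D_1$ maps $Y''$ onto $F$ and induces $p$. Property (a) follows from Lemma \ref{lattice}(a). An element of $Y''$ with zero component in $D_1$ lies in $g_0(D_{\La'})$, so a power of $v$ carries it into $g(Y')$. As $\Ker p$ is finitely generated, (b) follows.

It remains to prove (c). The complex $Y\langle a\rangle$ is quasi-isomorphic to the cone of $g:Y'\langle a\rangle\to Y''\langle a\rangle$. Since $Y'$ and $Y''$ are free left modules, this cone maps quasi-isomorphically onto the complex
\[
Y'/x^aY'\xrightarrow{\ g\ }Y''/x^aY''
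\]
in degrees $-2$ and $-1$. The differential here is zero, because $g(Y')\subseteq x^2Y''$. Under these quasi-isomorphisms, $\pi$ corresponds to the projections $Y'/x^2Y'\to Y'/xY'$ and $Y''/x^2Y''\to Y''/xY''$. Both split by Lemma \ref{lattice}(b).
\end{proof}

\section{A dg algebra with two terms}

Fix $Y$, $p$ and $s$ as in Proposition \ref{bimodule}, and put $Y_0=v^sY$. This is a $G$-stable sub-bimodule. If $p(v^sy)=0$, then $p(y)=0$ and so $v^sy=0$. Thus $p$ is injective on $Y_0$, and hence so is left multiplication by $x$. It follows that $Y\langle a\rangle$ is quasi-isomorphic to its quotient
\[
W_a=\bigl(Y/Y_0\xrightarrow{\ x^a\ }Y/x^aY_0\bigr)\qquad(a=1,2).
\]
By Proposition \ref{bimodule}(a), the right modules in $W_a$ are finite dimensional and are annihilated by a power of $v$. The map $\pi$ induces $\bar\pi:W_2\to W_1$.

\begin{lem}\label{finite}
There exist a bounded complex $W$ of right $F$-modules annihilated by a power of $v$, and a chain map $W\to W_2$ whose composite with $\bar\pi$ is a quasi-isomorphism.
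\end{lem}

\begin{proof}
Since $F$ is hereditary, $W_1$ is isomorphic in the derived category to a finite direct sum $P$ of shifted complexes $P_1\hookrightarrow P_0$, namely projective resolutions of its cohomology modules. By Proposition \ref{bimodule}(c), there is a chain map $f:P\to W_2$ such that $\bar\pi f$ is a quasi-isomorphism. Choose $q$ with $W_1v^q=W_2v^q=0$, and let $P'\subseteq P$ be the sum of the acyclic subcomplexes $P_1v^q\to P_1v^q$. Then $f(P')=0$. Since $P_0v^q\subseteq P_1$, the complex $W=P/P'$ is annihilated by $v^{2q}$.
\end{proof}

Now choose $t>s$ so large that $v^t$ annihilates $W$, $W_1$ and $W_2$. In particular, $Yv^t\subseteq Y_0$. Let $\tilde R$ be the graded algebra with $F$ in degree $0$, $Y$ in degree $-1$ and $Y\cdot Y=0$. We give it the differential
\[
\partial=v^tp:Y\lra F .
\]
For $y,y'\in Y$, the element $\partial(y)y'-y\partial(y')$ lies in $Y_0\cap\Ker p=0$. So the Leibniz rule holds, and $\tilde R$ is a dg algebra with an action of $G$. (Such a map $\partial$ is a quasi-ideal in the terminology of \cite{Dr}.) We have $H^0\tilde R=F/v^tF$, so that $B_{n,c}$ and $K$ are quotients of $\tilde R$.

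The subspace $Y_0\oplus v^{s+t}F$ is an acyclic $G$-stable dg ideal of $\tilde R$. We denote the quotient by $R$. It is finite dimensional, it lies in degrees $-1$ and $0$, and
\[
R=K\oplus I,
\]
where the image $I$ of $xF\oplus Y$ is a nilpotent $G$-stable dg ideal. For a right dg module $L$ and a left dg module $M$, we write $\Tor^R_j(L,M)=H^{-j}(L\otimes^{\mathbf L}_RM)$.

\begin{thm}\label{tor}
For every finite dimensional left dg $R$-module $M$, the map
\[
\Tor_j^R(B_{n,c},M)\lra\Tor_j^R(K,M)
\]
is surjective for all sufficiently large $j$.
\end{thm}

\begin{proof}
Since $\tilde R\to R$ is a quasi-isomorphism, we may work over $\tilde R$. For $a=1,2$, let $C_a$ be the cone of left multiplication by $x^a$ on the right dg module $\tilde R$. Its terms in degrees $-2,-1,0$ are $Y$, $Y\oplus F$ and $F$, with differentials
\[
y\longmapsto(x^ay,-\partial y),\qquad (y,f)\longmapsto\partial y+x^af .
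\]
Thus $H^0C_a=F/x^aF$. If $Z_a=\tau_{\le-1}C_a$ denotes the canonical truncation, we have a triangle
\begin{equation}\label{triangle}
Z_a\lra C_a\lra F/x^aF\lra Z_a[1].
\end{equation}
There is a map $C_2\to C_1$, given by $x$ on the shifted copy of $\tilde R$ and by the identity on the other copy. It induces a morphism of these triangles whose third component is the projection $B_{n,c}\to K$.

The cocycles of degree $-1$ in $C_a$ are the pairs $(y,f_y)$, where $y\in Y$ and $f_y=-x^{-a}v^tp(y)$. Note that $f_y\in v^sF$, as $t>s$. So $Z_a=Y\langle a\rangle$ as a complex of right $F$-modules, and the map $Z_2\to Z_1$ is $\pi$. An element $y'\in Y=\tilde R^{-1}$ sends $(y,f_y)$ to the element $f_yy'$ of degree $-2$, which lies in $Y_0$. Hence the kernel of $Z_a\to W_a$ is a dg submodule, and $\tilde R$ acts on the quotient $W_a$ through $F/v^tF$. By Lemma \ref{finite} and the choice of $t$, the map $Z_2\to Z_1$ therefore has a right inverse in the derived category of $\tilde R$.

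Finally, $C_a\otimes^{\mathbf L}_{\tilde R}M$ is the cone of $x^a:M\to M$ and has bounded cohomology. So for large $j$, the triangles \eqref{triangle} identify the map in the theorem with
\[
\Tor_{j-1}^{\tilde R}(Z_2,M)\lra\Tor_{j-1}^{\tilde R}(Z_1,M),
\]
which is split surjective.
\end{proof}

\section{Regular dg algebras}

In this section and the next, $G$ is any finite group. A \emph{$G$-dg algebra} is a finite dimensional dg algebra $\Ga$ on which $G$ acts by automorphisms. We write $\per\Ga$ for the thick subcategory generated by $\Ga$ in the derived category $\mathcal D(\Ga)$ of right dg modules. We call $\Ga$ \emph{regular} if every dg module with finite dimensional total cohomology belongs to $\per\Ga$. This property is invariant under quasi-isomorphism. For an ordinary algebra it means finite global dimension.

We say that a dg module is \emph{finite} if it is obtained from $\Ga$ by finitely many direct sums, direct summands, shifts and mapping cones. If $T$ is finite, the complex $\Hom(T,-)$ computes $\RHom(T,-)$. If $T$ is also equivariant, then $\End(T)$ is a $G$-dg algebra.

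\begin{lem}\label{regular}
Let $\Ga$ be a finite dimensional dg algebra.
\begin{itemize}
\item[(a)] If $\Ga$ is regular and a finite module $T$ generates $\per\Ga$, then $\End(T)$ is regular.
\item[(b)] Suppose that finite modules $E_1,\dots,E_r$ generate $\per\Ga$, that each $\End(E_i)$ is regular, and that $\Hom(E_i,E_j)$ is acyclic for $j<i$. Then $\Ga$ is regular.
\end{itemize}
\end{lem}

\begin{proof}
In (a), the functor $\Hom(T,-)$ is an equivalence $\mathcal D(\Ga)\to\mathcal D(\End(T))$; see \cite{Ke}. It identifies the perfect objects on both sides, and also the objects with finite dimensional cohomology.

For (b), let $M$ have finite dimensional cohomology. Then $\Hom(E_r,M)$ is perfect over $\End(E_r)$. So the source of the evaluation map
\[
\Hom(E_r,M)\otimes^{\mathbf L}_{\End(E_r)}E_r\lra M
\]
lies in the thick subcategory generated by $E_r$, and its cone is right orthogonal to all shifts of $E_r$. Repeat this with the cone and $E_{r-1},\dots,E_1$ in turn. By hypothesis, each step preserves the orthogonality already obtained. The last cone is therefore zero, and $M$ is perfect.
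\end{proof}

The next lemma is the dg version of Auslander's construction \cite{Au}, due to Kuznetsov and Lunts \cite{KL}; see also \cite{Or1}. We include the proof to keep track of $G$.

\begin{lem}\label{auslander}
Let $R=K\oplus I$ be a $G$-dg algebra in degrees $\le0$, where $K$ is a $G$-stable semisimple subalgebra of $R^0$ and $I$ is a nilpotent $G$-stable dg ideal. Then $R=\varepsilon\Ga\varepsilon$ for a regular $G$-dg algebra $\Ga$ in degrees $\le0$ and a $G$-invariant idempotent $\varepsilon\in\Ga^0$.
\end{lem}

\begin{proof}
Suppose that $I^r=0$. Let $\Ga$ be the algebra of $r\times r$ matrices with $(j,i)$-entry in
\[
\Ga_{ji}=I^{\max(j-i,0)}/I^j,
\]
where $I^0=R$ denotes the zeroth power. The product, the differential and the action of $G$ are induced from $R$. Let $\varepsilon_i$ be the diagonal idempotents and put $X_i=\varepsilon_i\Ga$. Then $\Hom(X_i,X_j)=\Ga_{ji}$, and we may take $\varepsilon=\varepsilon_r$.

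Let $E_1=X_1$. For $i>1$, let $E_i=\cone(X_i\to X_{i-1})[-1]$, where the map is $1\in\Ga_{i-1,i}$. These modules generate $\per\Ga$. The inclusion $\Ga_{j,i-1}\subseteq\Ga_{ji}$ is an equality for $j<i$ and has cokernel $R/I$ for $j=i$. Hence $\Hom(E_i,X_j)$, and so $\Hom(E_i,E_j)$, is acyclic for $j<i$. Moreover, $\End(E_i)\simeq\Hom(E_i,X_i)\simeq R/I$, so that the action of $K$ on $E_i$ gives a quasi-isomorphism $K\to\End(E_i)$. Now apply Lemma \ref{regular}(b).
\end{proof}

In this algebra $\Ga$, the arrows of $H^0R$ factor through the new vertices. We repair this by mutating at the new vertices sufficiently often.

\begin{prop}\label{mutation}
Let $R=K\oplus I$ be as in Lemma \ref{auslander}, and assume that the skew group algebra $K\rtimes G$ is semisimple. Let $B=H^0R/\mathfrak a$, where $\mathfrak a\subseteq\Rad H^0R$ is a $G$-stable ideal. Suppose that for every finite dimensional left dg $R$-module $M$, the map $\Tor_j^R(B,M)\to\Tor_j^R(K,M)$ is surjective for large $j$. Then there exist a regular $G$-dg algebra $\Delta$ with $H^i\Delta=0$ for $i>0$, and an equivariant surjective homomorphism $H^0\Delta\to B$.
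\end{prop}

\begin{proof}
Take $\Ga$ and $\varepsilon$ from Lemma \ref{auslander}. Put $P=\varepsilon\Ga$ and $U_0=(1-\varepsilon)\Ga$, so that $\End(P)=R$. We construct finite equivariant modules $U_j$ such that $P\oplus U_j$ generates $\per\Ga$ and $\End(P\oplus U_j)$ has no cohomology in positive degrees. This is an equivariant form of silting mutation \cite{AI}.

Given $U_j$, consider the left dg $R$-module $M_j=\Hom(U_j,P)$. Since $K\rtimes G$ is semisimple, the cocycles of degree $0$ in $M_j$ contain a $K\rtimes G$-submodule $V_j$ which maps isomorphically onto $K\otimes_{H^0R}H^0M_j$. Let $P_j=\Hom_K(V_j,P)$, a summand of a finite sum of copies of $P$. Let $U_{j+1}$ be the cone of the evaluation map $U_j\to P_j$. We obtain triangles
\begin{equation}\label{mut}
U_j\lra P_j\lra U_{j+1}\lra U_j[1],\qquad M_{j+1}\lra R\otimes_KV_j\lra M_j\lra M_{j+1}[1].
\end{equation}
Clearly $P\oplus U_{j+1}$ generates $\per\Ga$. By Nakayama's lemma, $R\otimes_KV_j\to M_j$ is surjective on $H^0$. So the triangles show that $\Hom(U_{j+1},P)$ and $\Hom(P,U_{j+1})$ have no cohomology in degrees $>0$, and that $\Hom(U_{j+1},U_j)$ has none in degrees $>1$. It follows that $\End(U_{j+1})$ has none in degrees $>0$, which completes the construction.

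For a right $H^0R$-module $L$, the complex $L\otimes^{\mathbf L}_R(R\otimes_KV_j)$ is concentrated in degree $0$. Dimension shifting along \eqref{mut} thus gives natural isomorphisms
\begin{equation}\label{shift}
\Tor_j^R(L,M_0)\cong\Ker\bigl(L\otimes_{H^0R}H^0M_j\lra L\otimes_KV_{j-1}\bigr)\qquad(j\ge1).
\end{equation}
For $L=K$ the map on the right is zero, by the choice of $V_{j-1}$. Now fix $j\ge1$ such that $\Tor_j^R(B,M_0)\to\Tor_j^R(K,M_0)$ is surjective. Then the kernel in \eqref{shift} for $L=B$ is a left $B$-submodule of $B\otimes_{H^0R}H^0M_j$ which maps onto $K\otimes_{H^0R}H^0M_j$. By Nakayama's lemma, it is the whole module. In other words, every composite
\[
P_{j-1}\lra U_j\lra P
\]
in $\mathcal D(\Ga)$, with the first map taken from \eqref{mut}, belongs to $\mathfrak a\cdot H^0\Hom(P_{j-1},P)$.

Every morphism $P\to U_j$ factors through $P_{j-1}$, because $H^1\Hom(P,U_{j-1})=0$. Therefore every endomorphism of $P$ in $\mathcal D(\Ga)$ which factors through $U_j$ lies in $\mathfrak a$. Put $\Delta=\End(P\oplus U_j)$. It is regular by Lemma \ref{regular}(a). Taking the $(P,P)$-entry modulo $\mathfrak a$ defines the required homomorphism $H^0\Delta\to B$.
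\end{proof}

\section{From dg algebras to algebras}

The algebra $H^0\Delta$ need not have finite global dimension. We remove the negative cohomology of $\Delta$ one degree at a time, by adding a vertex and forming a universal extension.

\begin{prop}\label{rectify}
Let $\Delta$ be a regular $G$-dg algebra with $H^i\Delta=0$ for $i>0$. Then there exist a finite dimensional $G$-algebra $A$ of finite global dimension and an equivariant surjective homomorphism $A\to H^0\Delta$.
\end{prop}

\begin{proof}
Suppose that $H^i\Delta=0$ for $i<-d$. We use induction on $d$. If $d=0$, then $\Delta$ is quasi-isomorphic to $H^0\Delta$, and we take $A=H^0\Delta$.

Let $d\ge1$. Form the triangular $G$-dg algebra
\[
\Ga=\begin{pmatrix}\Delta&0\\ \Delta&k\end{pmatrix},
\]
and let $T$ and $E$ be its first and second rows. Then
\[
\End(T)=\Delta,\qquad \End(E)=k,\qquad \Hom(T,E)=\Delta,\qquad\Hom(E,T)=0 .
\]
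By Lemma \ref{regular}(b), $\Ga$ is regular. Let $V$ be the space of all cocycles of degree $0$ in $\Hom(T,E)=\Delta$. The evaluation map $T\to V^*\otimes E$ is equivariant, and we put
\[
T'=\cone(T\to V^*\otimes E)[-1],\qquad \Delta'=\End(T'\oplus E[-1]).
\]
The module $T'\oplus E[-1]$ generates $\per\Ga$, so $\Delta'$ is a regular $G$-dg algebra.

We compute its cohomology. The complex $C=\Hom(T',E)$ is the cone of the inclusion $V\to\Delta$. Hence $H^iC=0$ unless $-d\le i\le-1$, and $H^i\Delta\to H^iC$ is injective for $i<0$. So the complexes
\[
\End(E[-1])=k,\qquad\Hom(E[-1],T')=V^*,\qquad\Hom(T',E[-1])=C[-1]
\]
have cohomology only in degrees $1-d,\dots,0$. Since $\Hom(T',T)=\Delta$, there is also a triangle
\[
\End(T')\lra\Delta\lra\Hom_k(V,C)\lra\End(T')[1].
\]
Its second map sends the class of $a\in\Delta$ to the map $z\mapsto[za]$. Taking $z=1$, we see that it is injective on cohomology in negative degrees. The long exact sequence now shows that $\End(T')$ has cohomology only in degrees $1-d,\dots,0$, and that $H^0\End(T')\to H^0\Delta$ is surjective.

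As a graded module, $T'\oplus E[-1]$ is the sum of $T$ and copies of $E[-1]$. Because $\Hom(E,T)=0$, taking the $(T,T)$-entry is an equivariant homomorphism of dg algebras $\Delta'\to\Delta$. We have just seen that it is surjective on $H^0$. It remains to apply the induction hypothesis to $\Delta'$.
\end{proof}

\section{Algebras with twisted loops}

We call a finite dimensional $G$-algebra \emph{liftable} if it is an equivariant quotient of a finite dimensional $G$-algebra of finite global dimension.

\begin{prop}\label{cycle}
Let $c$ be a root of unity of order $m$, where $\gcd(m,n)>1$. Then $B_{n,c}$ is liftable for the action of the group $G=\langle\ph\rangle$ of order $mn$.
\end{prop}

\begin{proof}
The group $G$ permutes the primitive idempotents of $K$ transitively, with stabilizers of order $m$. Being the order of a root of unity in $k$, the integer $m$ is invertible in $k$. So $K\rtimes G$, which is Morita equivalent to $k[\BZ/m]$, is semisimple. By Theorem \ref{tor}, the dg algebra $R$ of \S5 and its quotient $B_{n,c}$ satisfy the hypotheses of Proposition \ref{mutation}. Proposition \ref{rectify} completes the proof.
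\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
For $n\ge1$ and $c\in k^\times$, the following are equivalent.
\begin{itemize}
\item[(a)] There exist a finite dimensional algebra $A$ of finite global dimension, an automorphism $\ph$ of $A$ and a simple module $S$ of $\ph$-period $n$ such that $c$ is an eigenvalue of the holonomy on $\Ext^1_A(S,S^\ph)$.
\item[(b)] $c$ is a root of unity whose order $m$ is not coprime to $n$.
\end{itemize}
If they hold, then $\ph$ can be chosen of order $mn$. In particular, the automorphism conjecture is false over $k$.
\end{thm}

\begin{proof}
By Theorem \ref{necessary}, (a) implies (b). Assume (b), and let $A\to B_{n,c}$ be an equivariant surjection as in Proposition \ref{cycle}. Since $G$ acts faithfully on $B_{n,c}$, the automorphism $\ph$ of $A$ has order $mn$.

Let $S$ be a simple $B_{n,c}$-module, given by a character $\rho$. It has $\ph$-period $n$, and we may take $\iota=1$. Define
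\[
\delta(\kappa+\kappa'x)=\rho\ph(\kappa')\qquad(\kappa,\kappa'\in K).
\]
Since $x\kappa=\si(\kappa)x$ and $\ph\si=1$ on $K$, this is a $\ph$-derivation of $B_{n,c}$. It is not inner, as $\delta(x)=1$. From $\ph^n(x)=cx$ we get $h\delta=c\delta$. Now (a) follows from Lemma \ref{basic}(c).

For the last assertion, take for $n$ a prime different from $\chr k$, and for $c$ a primitive $n$-th root of unity.
\end{proof}

\begin{cor}\label{order}
For an integer $N\ge1$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Ext^1_A(S,S^\ph)=0$ for every finite dimensional algebra $A$ of finite global dimension, every automorphism $\ph$ of order $N$ and every simple module $S$.
\item[(b)] There is no prime $\ell\ne\chr k$ with $\ell^2\mid N$.
\end{itemize}
\end{cor}

\begin{proof}
Suppose that $\Ext^1_A(S,S^\ph)\ne0$. Let $n$ be the period of $S$, and let $m$ be the order of an eigenvalue of the holonomy. Then $mn\mid N$ by Lemma \ref{basic}(b). By Theorem \ref{necessary}, some prime $\ell$ divides both $m$ and $n$. So $\ell^2\mid N$, and $\ell\ne\chr k$ because $\ell\mid m$.

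Conversely, let $\ell^2\mid N$ with $\ell\ne\chr k$. Theorem \ref{main} with $m=n=\ell$ gives a counterexample $(A,\ph)$ of order $\ell^2$. Extend $\ph$ to $A\times k^N$ by a cyclic permutation of the $N$ new factors.
\end{proof}

\begin{example}
Let $\chr k\ne2$, $n=2$ and $c=-1$. Then $B_{2,-1}$ has two vertices $0,1$ and two arrows $a:0\to1$ and $b:1\to0$, with $ab=ba=0$. The automorphism $\ph$ interchanges the vertices and, after a suitable choice of the arrows, acts by
\[
a\longmapsto b\longmapsto-a .
\]
This automorphism of order $4$ lifts to an algebra of finite global dimension. In characteristic $0$, one may use the sets
\[
\La'=\{2,-\tfrac32,3,-\tfrac72\},\qquad\La''=\{1,-2,\tfrac32,3,-\tfrac72\}
\]
in Proposition \ref{bimodule}. In contrast, the involution $a\leftrightarrow b$ of the same algebra has holonomy $1$. By Proposition \ref{notone}, it is not induced by any automorphism of an algebra of finite global dimension.
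\end{example}

\begin{rems}
(1) The algebras produced above need not be basic. However, twisting by $\ph$ is a $k$-linear self-equivalence of the module category, and for a basic algebra every such equivalence is given by an automorphism. So the conjecture also fails for algebras given by a quiver with relations. We have made no attempt to minimize their dimension or their global dimension.

(2) There is no counterexample in which $A=\bigoplus_{i\ge0}A_i$ is graded, $A_0$ is semisimple and $\ph$ preserves the grading. Indeed, let $\eta_\la$ act on $A_i$ by $\la^i$. Then $(\eta_\la,1)$ is compatible, and a nonzero $\Ext^1_A(S,S^\ph)$ contains an eigenvector of $h$ on which $h_{\eta_\la,1}$ acts by $\la^i$, for a fixed $i\ge1$. For a suitable $\la$, Lemma \ref{change} then contradicts Proposition \ref{notone}. In our construction the grading is lost in Lemma \ref{h90}, since $w$ has positive degree.
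\end{rems}

\section{Quivers with a cyclic group action}

In this last section we show that the holonomy is the only obstruction for arbitrary quivers. \emph{We assume that $|G|$ is invertible in $k$.} By a theorem of Taft \cite{Ta}, the radical of a finite dimensional $G$-algebra then has a $G$-stable semisimple complement which is a subalgebra. In particular, a $G$-algebra with radical square zero is a trivial extension $K\ltimes V$ of a semisimple $G$-algebra $K$ by an equivariant bimodule $V$.

The following lemma uses a twisted tensor product studied by Orlov \cite{Or2}.

\begin{lem}\label{sum}
If $K\ltimes V_1$ and $K\ltimes V_2$ are liftable, then so is $K\ltimes(V_1\oplus V_2)$.
\end{lem}

\begin{proof}
Let $A_i\to K\ltimes V_i$ be equivariant surjections from algebras of finite global dimension. Write $A_i=L_i\oplus J_i$, where $J_i=\Rad A_i$ and $L_i$ is a $G$-stable subalgebra. We obtain equivariant surjections $L_i\to K$ and $J_i\to V_i$. The second is a bimodule homomorphism along the first and vanishes on $J_i^2$. Write $L_i=K\times K_i$. Replacing $A_1$ by $A_1\times K_2$ and $A_2$ by $A_2\times K_1$, we may assume that $L_1=L_2=L$.

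Let $A$ be the quotient of the free product of $A_1$ and $A_2$ over $L$ by the ideal generated by $J_2J_1$. Then
\[
A=A_1\otimes_LA_2=L\oplus J_1\oplus J_2\oplus(J_1\otimes_LJ_2)
\]
is a finite dimensional $G$-algebra with $A/\Rad A=L$. The maps above, together with zero on the last summand, define an equivariant surjection $A\to K\ltimes(V_1\oplus V_2)$.

Since $A$ is projective as a left $A_1$-module, the right $A$-module $L\otimes_{A_1}A=A/J_1A$ has finite projective dimension. Now $J_1A$ is an ideal with $A/J_1A=A_2$, and $L$ has a finite resolution by projective $A_2$-modules. So $L$ has finite projective dimension over $A$.
\end{proof}

\begin{thm}\label{quivers}
Let $G$ be a finite cyclic group of order invertible in $k$, and let $B$ be a basic $G$-algebra with radical square zero. Then $B$ is liftable if and only if, for every $\psi\in G$ and every simple $B$-module $S$, the holonomy on $\Ext^1_B(S,S^\psi)$ does not have the eigenvalue $1$.
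\end{thm}

\begin{proof}
The condition is necessary by Proposition \ref{notone} and Lemma \ref{basic}(c). For the converse, write $B=K\ltimes V$. The equivariant bimodule $V$ is a direct sum of simple ones, and the condition passes to equivariant quotients of $B$. So by Lemma \ref{sum} we may assume that $V$ is simple. Since $G$ is abelian, $V$ is then induced from a one-dimensional representation of the stabilizer of an ordered pair of vertices. Thus the quiver of $B$ has exactly one arrow for each pair in a single $G$-orbit of pairs.

If the two vertices of such a pair lie in different $G$-orbits, then there are no paths of length $2$, and $B$ itself is hereditary. Suppose that they lie in the same orbit. Then they have the same stabilizer, so each vertex of this orbit is the source of exactly one arrow and the target of exactly one arrow. Hence $B$ is the product of a semisimple $G$-algebra and of blocks which are permuted transitively by $G$ and whose quivers are oriented cycles.

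Let $B_0$ be one of these blocks, with $n$ vertices, and let $H$ be its stabilizer in $G$. Then $H$ maps onto the group of rotations of the cycle. Under a surjection of finite cyclic groups, every generator lifts to a generator. So $H$ has a generator $\psi$ such that $\Ext^1_{B_0}(S,S^\psi)$ is one-dimensional for the simple $B_0$-modules $S$. The holonomy is a root of unity $c$, namely the scalar by which $\psi^n$ acts on the arrows. By Lemma \ref{change} and the hypothesis, $c^j\ne1$ whenever $j\equiv1\pmod n$. Therefore the order of $c$ is not coprime to $n$.

If $a$ is an arrow of $B_0$, then $a,\psi(a),\dots,\psi^{n-1}(a)$ form a basis of $\Rad B_0$, and $\psi^n(a)=ca$. So the pair $(B_0,\psi)$ is determined by $n$ and $c$, and it is isomorphic to $(B_{n,c},\ph)$. By Proposition \ref{cycle}, there is an $H$-equivariant surjection $A_0\to B_0$ from an algebra of finite global dimension. The algebra of $H$-equivariant maps $G\to A_0$ is a $G$-algebra and a product of copies of $A_0$. It maps equivariantly onto the product of the $G$-conjugates of $B_0$. Adding the semisimple factor of $B$ completes the proof.
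\end{proof}

For $G=1$ the condition says that the quiver has no loops, and we recover the characterization recalled in the introduction. The necessity of the condition holds for any group, but our proof of sufficiency uses that $G$ is cyclic. We leave the following open.

\begin{question}
Does Theorem \ref{quivers} hold for every finite group whose order is invertible in $k$?
\end{question}

\end{document}
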